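# A short proof of the cyclotomic congruence for q-difference operators with a strong Frobenius structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vargas-Montoya proved that a power series solution of an order $n$ $q$-difference operator with a strong Frobenius structure satisfies a congruence with $n^2+1$ terms modulo the $p$-th cyclotomic polynomial. We give a half-page proof, based on orders of vanishing at $z=0$. It produces an explicit congruence with two terms, valid modulo $q^{p^h}-1$. We also prove his confluence theorem and show that the solution satisfies an exact first-order equation.

## 1. Statements

### Setting

Fix a prime $p$ and an integer $h\ge1$. Put $Q=p^h$, $t=q-1$ and $\phi_p=1+q+\dots+q^{p-1}$. Let
$$R=\mathbb Z_p[[t]],\qquad \mathfrak m=(p,t),\qquad \Big|\sum_j a_jt^j\Big|=\max_j|a_j|_p\,p^{-j}.$$
This is a Gauss norm, hence multiplicative, and $|a|\le p^{-s}$ means $a\in\mathfrak m^s$. Thus $R$ is the completion of $\mathbb Z[q]_{(p,q-1)}$, denoted $\mathbb Z_{q,p}$ in [V]. Let $K=\operatorname{Frac}R$ and $\vartheta=\{a\in K:|a|\le1\}$.

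Give $R[[z]]$ the supremum norm on coefficients. Let $E$ be the closure in $R[[z]]$ of the ring of fractions $U/V$ with $U,V\in R[z]$ and $V(0)\in R^\times$. This is the ring $E_{\mathbb Z,q,p}$ of [V]. For $g\in R[[z]]$ put
$$\sigma g=g(q,qz),\qquad \delta_qg=\frac{\sigma g-g}{q-1},\qquad \varphi g=g(q^Q,z^Q),\qquad \operatorname{ev}g=g(1,z).$$
So $\varphi$ is the map $\mathbf F_q^h$ of [V]. All these maps act entrywise on matrices.

To a monic operator $L\in E[\sigma]$ of order $n\ge1$, attach its companion matrix $A$. To a monic operator $L\in E[\delta_q]$ with companion matrix $C$, attach $A=I+tC$. In either case, $L$ has a *strong Frobenius structure with period $h$* if there is $H\in\mathrm{GL}_n(E)$, called a *transition matrix*, such that
$$\sigma(H)\,\varphi(A)=AH.\tag{1}$$

### The known theorems

The main results of Vargas-Montoya [V, §1.2] are the following.

**Theorem A (congruence).** *Let $L\in E[\sigma]$ be monic of order $n$, with a strong Frobenius structure of period $h$. Let $f\in R[[z]]$ satisfy $Lf=0$. Then there are $d_0,\dots,d_{n^2}\in\vartheta[[z]]$, not all zero modulo $\phi_p\vartheta[[z]]$, and a nonzero $c\in R$, such that every $cd_i$ lies in $E$ and*
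$$\sum_{i=0}^{n^2}d_i\,\varphi^i(f)\equiv0\pmod{\phi_p\vartheta[[z]]}.$$

Let $E_p$ be the completion of $\mathbb C_p(z)$ for the Gauss norm, and let $\delta=z\,d/dz$.

**Theorem B (confluence).** *Let $L=\delta_q^n+\sum_{i=1}^nb_i\delta_q^{n-i}\in E[\delta_q]$ have a strong Frobenius structure of period $h$, with transition matrix $H$. Then $\delta^n+\sum_i\operatorname{ev}(b_i)\delta^{n-i}$ has a strong Frobenius structure of period $h$, with transition matrix $\bar H=\operatorname{ev}H$. That is, with $\bar C=\operatorname{ev}C$,*
$$\bar H\in\mathrm{GL}_n(E_p),\qquad \delta\bar H=\bar C\bar H-p^h\bar H\,\bar C(z^{p^h}).$$

### What is new

We obtain Theorem A from a stronger statement that is easier to prove.

**Theorem 1.** *Under the hypotheses of Theorem A, suppose $f\ne0$. Then $c=f(0)$ is nonzero, and there is $P\in E$ with $P(0)=1$ such that*
$$\frac{\varphi(c)}{c}\,f-P\,\varphi(f)\ \in\ (q^{Q}-1)\,R[[z]].\tag{2}$$
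*One can take for $P$ the sum of the first row of any transition matrix, divided by its constant term.*

Besides having two terms instead of $n^2+1$, this congruence has a finer modulus. Since $|\phi_p|=1/p$, the ideal $\phi_p\vartheta$ is the maximal ideal of $\vartheta$, which contains both $p$ and $q-1$. The congruence in Theorem A therefore depends only on $f(1,z)\bmod p$. By contrast, when $f(0)=1$, formula (2) gives the characteristic zero identity
$$f(\zeta,z)=P(\zeta,z)\,f(1,z^Q)\qquad\text{whenever }\zeta^Q=1.$$
This has the shape of the $q$-Lucas congruences of [ABDJ], with an analytic element in place of a polynomial.

### Comparison and credit

The only earlier proof of Theorem A that I know is the one in [V, §3], modelled on the differential case [V1]. It has five stages:

1. Let Frobenius act on the solutions.
2. Bound the dimension of the solution space by $n$, using a $q$-Wronskian argument.
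3. Find a linear relation among $n+1$ Frobenius iterates of a solution vector.
4. Make a second dimension count, over $\operatorname{Frac}E$, in a space spanned by $n^2$ series.
5. Rescale the resulting relation so that it survives reduction.

We keep only the first stage, which takes one line. Orders of vanishing then show that the solution vector is already a Frobenius eigenvector, and (2) is the first row of the eigenvector equation.

Two ideas are borrowed from the theory of $p$-adic differential equations. One is the classical observation that Frobenius multiplies local exponents by $p^h$. The other is that, when maximal unipotent monodromy is assumed, the holomorphic solution is fixed by Frobenius and is therefore integral (see [BV]). Here no assumption on the monodromy is needed.

Theorem B is a direct computation. Our proof is a condensed form of the one in [V], and I claim no new idea for it.

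Sections 2–4 prove Theorems 1, A and B without using any result of [V]. Section 5 contains complements that those proofs do not need.

## 2. The substitutions

We record three routine facts.

**(a)** *The maps $\sigma$ and $\varphi$ are commuting ring endomorphisms of $R[[z]]$. The map $\sigma$ is $R$-linear, and $\varphi$ is injective.*

Both composites send $az^k$ to $\varphi(a)q^{Qk}z^{Qk}$. Since $\varphi(t)=Qt+\cdots$, the map $\varphi$ multiplies the lowest term in $t$ of a nonzero $a\in R$ by a power of $Q$.

**(b)** *The maps $\sigma,\delta_q,\varphi,\operatorname{ev}$ do not increase norms, and the first three preserve $E$.*

The maps $\sigma$ and $\delta_q$ multiply each coefficient by an element of $R$, while $\varphi(\mathfrak m)\subset\mathfrak m$ and $\operatorname{ev}(\mathfrak m)=p\mathbb Z_p$. By continuity, it remains to check that the first three maps preserve the ring of fractions $U/V$. This is clear for $\sigma$ and $\varphi$, and
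$$\delta_q(U/V)=\frac{V\delta_qU-U\delta_qV}{V\sigma(V)}.$$

**(c)** *The map $\operatorname{ev}$ induces a ring homomorphism $E\to E_p$.*

It sends the fractions defining $E$ to fractions $U/V$ with $U,V\in\mathbb Z_p[z]$ and $V$ invertible in $\mathbb Z_p[[z]]$. For such a fraction, the supremum norm and the Gauss norm both equal $|U|$. The closure of these fractions in $\mathbb Z_p[[z]]$ therefore embeds in $E_p$. By continuity, the embedding is compatible with $\delta$ and with $z\mapsto z^Q$.

## 3. Proof of Theorems 1 and A

Let
$$\mathcal S=\{y\in R[[z]]^n:\sigma y=Ay\},\qquad e=(1,\dots,1)^{\mathsf T}.$$
The $R$-module $\mathcal S$ consists of the vectors $(g,\sigma g,\dots,\sigma^{n-1}g)^{\mathsf T}$ with $Lg=0$. Such a vector has constant term $g(0)e$.

The map $\Psi(y)=H\varphi(y)$ is injective. It preserves $\mathcal S$, because by (1)
$$\sigma(\Psi y)=\sigma(H)\varphi(A)\varphi(y)=A\,\Psi y .$$

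**Step 1. A nonzero element of $\mathcal S$ does not vanish at $z=0$.**

Suppose $vz^k+\cdots$ lies in $\mathcal S$, with $v\ne0$. Comparing lowest terms gives $A(0)v=q^kv$. Since $A(0)$ has finitely many eigenvalues, only finitely many orders $k$ occur. Take an element of the largest order $k$. Its image under $\Psi$ is nonzero and divisible by $z^{Qk}$. Hence $Qk\le k$, so $k=0$.

**Step 2. The eigenvector equation.**

Let $y=(f,\sigma f,\dots,\sigma^{n-1}f)^{\mathsf T}$. Then $y(0)=ce$, and $c\ne0$ by Step 1.

The constant term of $\Psi y\in\mathcal S$ is $\varphi(c)H(0)e$, and its entries are all equal. So $H(0)e=\mu e$ for some $\mu\in R$. This $\mu$ is a unit, since $e=\mu H(0)^{-1}e$. Replace $H$ by $\mu^{-1}H$, which still satisfies (1), so that $H(0)e=e$.

Now $\varphi(c)y-c\,\Psi y$ lies in $\mathcal S$ and vanishes at $z=0$. By Step 1,
$$\frac{\varphi(c)}c\,y=H\varphi(y).\tag{3}$$

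**Step 3. Reduction.**

We have $y\equiv fe\pmod{q-1}$, and therefore $\varphi(y)\equiv\varphi(f)e\pmod{q^Q-1}$. Let $P\in E$ be the first entry of $He$. Then $P(0)=1$, and the first row of (3) gives (2). This proves Theorem 1. ∎

**Proof of Theorem A.** If $f=0$, take $c$ and all the $d_i$ equal to $1$. Otherwise take
$$c=f(0),\qquad d_0=\varphi(c)/c,\qquad d_1=-P,\qquad d_i=0\quad(i\ge2).$$
By (b), $|d_0|\le1$, so every $d_i$ lies in $\vartheta[[z]]$. Every $cd_i$ lies in $E$, and $d_1(0)=-1\notin\phi_p\vartheta$. The congruence follows from (2), since $\phi_p$ divides $q^Q-1$. ∎

## 4. Proof of Theorem B

Put $[Q]=1+q+\dots+q^{Q-1}$. Then $A=I+tC$ and $\varphi(A)=I+t[Q]\varphi(C)$. Substituting in (1) and dividing by $t$ gives
$$\delta_qH=CH-[Q]\,\sigma(H)\,\varphi(C).\tag{4}$$
Now apply $\operatorname{ev}$. Coefficient by coefficient, $\delta_q$ becomes $\delta$, $\sigma$ becomes the identity, $\varphi$ becomes $z\mapsto z^Q$, and $[Q]$ becomes $p^h$. This is the required equation. By (c), $\operatorname{ev}(H^{-1})$ is an inverse of $\bar H$ over $E_p$. ∎

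## 5. Complements

We need two more elementary facts.

**(d)** *An element of $E$ with constant term $1$ is a unit of $E$.* Indeed, its inverse is the limit of the inverses of the fractions that approximate it.

**(e)** *If $x\in R[[z]]$ and $|x-1|\le1/p$, then $|x^{p^s}-1|\le p^{-s-1}$.* This follows by induction from $x^p-1=(x-1)(1+x+\dots+x^{p-1})$, where the last factor has norm at most $1/p$.

### 5.1. An exact first-order equation

Dwork [D] proved that $F(z)/F(z^p)$ is an analytic element for certain hypergeometric series $F$. Shirai [Sh] obtained $q$-analogues of Dwork's results for the Legendre equation. Iterating (3) gives a statement of this kind for every series covered by Theorem A.

**Theorem 2.** *Under the hypotheses of Theorem 1, the series $u=f/f(0)$ lies in $R[[z]]$, and*
$$r=u/\varphi(u),\qquad a=\sigma(u)/u$$
*are units of $E$. Hence $f$ is a solution of the first-order operator $\sigma-a$, which has a strong Frobenius structure of period $h$ with transition matrix $r$.*

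*Proof.* Since $\varphi$ is injective, it extends to $K[[z]]$. With $w=y/c$, equation (3) reads $w=H\varphi(w)$. So for every $s\ge1$,
$$w=H_s\,\varphi^s(w),\qquad H_s=H\varphi(H)\cdots\varphi^{s-1}(H).$$
In particular $w\equiv H_se\pmod{z^{Q^s}}$ for every $s$, so $w\in R[[z]]^n$.

Let $P_s\in E$ be the first entry of $H_se$; it has constant term $1$. As in Step 3,
$$u\equiv P_s\,\varphi^s(u)\pmod{q^{Q^s}-1}.$$
For $s\ge2$, apply $\sigma$ to this congruence, and apply $\varphi$ to the one for $s-1$. Since $\sigma\varphi^su\equiv\varphi^su\pmod{q^{Q^s}-1}$, division gives
$$r\equiv\frac{P_s}{\varphi(P_{s-1})},\qquad a\equiv\frac{\sigma(P_s)}{P_s}\pmod{q^{Q^s}-1}.$$
The right-hand sides lie in $E$ by (d), and $q^{Q^s}-1\to0$ by (e). As $E$ is closed, $r$ and $a$ lie in $E$, and they are units by (d). Finally, $\sigma(r)\varphi(a)=\sigma(u)/\varphi(u)=ar$. ∎

### 5.2. Transition matrices that are not invertible over E

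The hypothesis of Theorem A occurs in every order; an example is $L=(\sigma-1)^n$ with $H=I$. The hypothesis of Theorem B, read literally, forces $n=1$. Indeed, setting $z=0$ in (4) gives $C(0)H(0)\equiv0\pmod{\mathfrak m}$. Hence $C(0)\equiv0\pmod{\mathfrak m}$, whereas a companion matrix of size at least $2$ has an entry equal to $1$.

It is therefore useful to weaken the condition $H\in\mathrm{GL}_n(E)$. The computation in Section 4 proves Theorem B for any solution $H\in M_n(E)$ of (1) with $\operatorname{ev}(\det H)\ne0$. This includes, for example, $L=\delta_q^n$ with $H=\operatorname{diag}(1,[Q],\dots,[Q]^{n-1})$. Our proof of Theorem A also adapts.

**Proposition 3.** *Let $D$ be $\sigma$ or $\delta_q$, and let $L\in E[D]$ be monic of order $n$. Suppose that (1) has a solution $H\in M_n(E)$ with $\det H\ne0$. Then every solution $f\in R[[z]]$ of $L$ satisfies a relation*
$$\sum_{i=0}^n\beta_i\,\varphi^i(f)=0$$
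*with $\beta_i\in E$ not all zero.*

*Proof.* Assume $f\ne0$ and let $y=(f,Df,\dots,D^{n-1}f)^{\mathsf T}$. Step 1 needs only $\det H\ne0$. The constant terms of the elements of $\mathcal S$ are multiples of $e$ if $D=\sigma$, and of $(1,0,\dots,0)^{\mathsf T}$ if $D=\delta_q$. By Step 1, any two elements of $\mathcal S$ are therefore proportional over $K$.

Hence $\varphi(y)=\lambda H^{-1}y$ for some $\lambda\in K$. The $\operatorname{Frac}(E)$-span of the $n$ entries of $y$ is thus stable under $\varphi$. It contains the $n+1$ series $f,\varphi f,\dots,\varphi^nf$, which must be linearly dependent. Clear denominators. ∎

Let $c$ have the largest norm among all coefficients of the $\beta_i$. Taking $d_i=\beta_i/c$ gives the conclusion of Theorem A under this weaker hypothesis, with $n$ in place of $n^2$.

### 5.3. The q-hypergeometric operator of order one

For $\alpha\in\mathbb Z_p$, put $a_\alpha=(1-z)/(1-q^\alpha z)$. Here $q^\alpha$ is defined by continuity from $\alpha\in\mathbb N$, using (e).

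The remaining theorem of [V, §4] states that $\sigma-a_\alpha$ has a strong Frobenius structure of period $1$ when $\alpha\in(0,1]$ and $(p-1)\alpha\in\mathbb Z$. The proof there uses Dwork's congruence theorem. One can instead interpolate from integer parameters, as Smirnov [Sm, §4] does for numerical $q$. Here is that argument over $E$.

**Proposition 4.** *If $\alpha\in\mathbb Q$ and $j=(Q-1)\alpha\in\mathbb Z$, then $\sigma-a_\alpha$ has a strong Frobenius structure of period $h$.*

*Proof.* For $m\in\mathbb N$, put $(x)_m=\prod_{i=0}^{m-1}(1-q^ix)$ and $(x)_{-m}=1/(q^{-m}x)_m$. Let
$$G_m=\varphi\big((z)_m\big)\big/(z)_{Qm}\in E.$$
Since $\sigma((z)_m)=(z)_m/a_m$, we have
$$\sigma(G_m)\,\varphi(a_m)=a_{Qm}\,G_m.\tag{5}$$
Also $G_m\equiv(1-z^Q)^m/(1-z)^{Qm}\equiv1\pmod{\mathfrak m}$.

Let $N=p^s$. Modulo $q^N-1$, any product of $N$ consecutive factors $1-q^iz$ equals $(z)_N$. Hence $G_{m+N}\equiv G_mG_N$, and so $G_{m+N^2}\equiv G_mG_N^N$. Applying (e) to $q$ and to $G_N$ gives
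$$|G_{m+N^2}-G_m|\le p^{-s-1}.$$
Thus $m\mapsto G_m$ extends continuously to $\mathbb Z_p$. Its values are units of $E$ by (d), and (5) holds for $m=\alpha$ by continuity.

The unit $W=(q^\alpha z)_j$ of $E$ satisfies $\sigma(W)/W=a_\alpha/a_{Q\alpha}$. Therefore $H=WG_\alpha$ satisfies (1) with $A=a_\alpha$. ∎
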